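\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\newtheorem{awlog}[thm]{Additional Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\sF}{\mathscr F}
\newcommand{\sJ}{\mathscr J}
\newcommand{\m}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title[The genus bound in the Lipman--Zariski conjecture]{The Lipman--Zariski conjecture holds for $p_g-g-b\le 6$ and fails for $p_g-g-b=8$}
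\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a normal complex surface singularity with free tangent sheaf and $p_g-g-b\le6$ is smooth. The bound obtained by Bergner and Graf was $2$. We also construct a singular normal surface germ with free tangent sheaf and $p_g-g-b=8$, whose exceptional divisor consists of five rational curves. The optimal bound is therefore $6$ or $7$. An application to compact surfaces with two twisted vector fields is included.
\end{abstract}

\maketitle

\section{Introduction}

According to the Lipman--Zariski conjecture, local freeness of the tangent sheaf $\sT_X$ should force a complex variety $X$ to be smooth. Results of Lipman \cite{Lip}, Becker \cite{Bec} and Flenner \cite{Fle} reduce the question to normal surface singularities $(X,0)$. Given a log resolution $f\colon Y\to X$ with exceptional divisor $E=\sum E_i$ and dual graph $\Delta$, put
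\[
p_g=\dim_\C(R^1f_*\sO_Y)_0,\qquad g=\sum_i h^1(E_i,\sO_{E_i}),\qquad b=b_1(\Delta).
\]
The conjecture was proved for $p_g-g-b\le1$ by Graf \cite{Graf}, and for $p_g-g-b\le2$ by Bergner and Graf \cite[Thm.~1.1]{BG}. On the other hand, a recent preprint of OpenAI \cite{OAI} gives a counterexample, which has $p_g-g-b\ge12$. One should therefore ask for the largest integer $C_0$ such that the conjecture holds whenever $p_g-g-b\le C_0$. We approach this number from both sides.

\begin{thm}[Smoothness up to six]\label{main}
Let $(X,0)$ be a normal complex surface singularity with $p_g-g-b\le6$. If $\sT_X$ is free, then $(X,0)$ is smooth.
\end{thm}

\begin{thm}[A counterexample at eight]\label{example}
There is a singular normal complex surface germ $(X,0)$ with free tangent sheaf and
\[ p_g=10,\qquad g=0,\qquad b=2. \]
The exceptional divisor of its minimal resolution consists of five smooth rational curves: a chain of three $(-2)$-curves, a $(-5)$-curve meeting the middle curve of the chain once, and a $(-17)$-curve meeting it at three points.
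\end{thm}

Hence $C_0\in\{6,7\}$. We have not been able to decide the case $p_g-g-b=7$.

\subsection*{A global corollary}

As in \cite{BG}, a \emph{twisted vector field} on a compact complex surface $X$ is a section of $\sT_X\otimes\mathscr L$, for a line bundle $\mathscr L$ whose real first Chern class is zero. In \cite[Cor.~1.3]{BG}, the following statement has $2$ in place of $6$.

\begin{cor}[Twisted vector fields]\label{global}
Let $X$ be a compact complex surface with locally free tangent sheaf and $h^0(X,\omega_X)\le6$. If there are two twisted vector fields on $X$ that are linearly independent at some point, then $X$ is smooth.
\end{cor}

\begin{rem}[Relation to earlier methods]
The arguments of \cite{Graf,BG} rest on the injectivity theorem of van Straten and Steenbrink \cite[Cor.~1.4]{SvS}. We use a variant with a coefficient, Corollary~\ref{svs}, and combine it with a study of residues on the dual graph. The curve $E_0$ in Section~3 is dicritical for a general vector field. The existence of dicritical curves was proved by Corr\^ea \cite[Thm.~A]{Cor}.

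The general plan for Theorem~\ref{example} is the same as in \cite{OAI}: alter the neighbourhood of a negative curve by finitely many flows, lift jets of vector fields, and contract. There the curve is smooth and its conormal bundle is a fourth root of the canonical bundle. Our curve is singular and its conormal bundle is a square root. No result of \cite{OAI} or \cite{Cor} is used.
\end{rem}

\section{Notation and basic facts}

Let $(X,0)$ be a singular normal surface germ with local ring $(R,\m)$, and let $\Omega$ be the $R$-module of reflexive $1$-forms. Fix a log resolution $f\colon Y\to X$. For a meromorphic $p$-form $\eta$, we write $\nu_i(\eta)$ for its order along $E_i$ \emph{as a section of $\Omega^p_Y(\log E)$}. We call $\eta$ \emph{logarithmic along $E_i$} if $\nu_i(\eta)\ge0$. Note that $\nu_i(\dd\eta)\ge\nu_i(\eta)$.

\begin{dfn}[Radial forms]
Let $\alpha$ be a $1$-form with $\nu_i(\alpha)=-w$. In coordinates $t,u$ at a general point of $E_i=\{t=0\}$, write
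\begin{equation}\label{lead}
\alpha=t^{-w}\big(A(u)\dlog t+B(u)\,\dd u\big)+\text{terms of higher order}.
\end{equation}
We say that $\alpha$ is \emph{radial} along $E_i$ if $A=0$.
\end{dfn}

If $\alpha$ is radial, then $\dlog t\wedge\alpha$ has order exactly $-w$. Up to terms of higher order, we have for every nonzero function $h$
\begin{equation}\label{rad}
\dd\alpha=-w\dlog t\wedge\alpha,\qquad \dlog h\wedge\alpha=\nu_i(h)\dlog t\wedge\alpha.
\end{equation}

\begin{lem}[Residues]\label{res}
Let $\theta$ be a section of $\Omega^1_Y(\log E)$ near $E_i$. Then its residue $r_i$ along $E_i$ is constant. If the residues $r_j$ along the curves meeting $E_i$ are constant too, then $(\sum_j r_jE_j)\cdot E_i=0$.
\end{lem}

\begin{proof}
The residue is a holomorphic function on the compact curve $E_i$. For $0\ne h\in\m$, the form $\nu_i(h)\theta-r_i\dlog h$ restricts to a meromorphic $1$-form on $E_i$. The sum of its residues is $\nu_i(h)(\sum r_jE_j)\cdot E_i$.
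\end{proof}

The negative of the intersection matrix of a connected set of exceptional curves has an inverse with positive entries. We use this as follows.

\begin{fct}[Negativity]\label{neg}
Let $K$ be a connected union of exceptional curves, and attach numbers $c_j\in\C$ to all curves in $K$ or meeting $K$. Assume that $c_j\ge0$ for $E_j\not\subset K$, and that $(\sum c_jE_j)\cdot E_i\le0$ for $E_i\subset K$. If one of these inequalities is strict, then $c_i>0$ for all $E_i\subset K$. Otherwise all $c_i$ vanish.
\end{fct}

Let $M=(f_*\Omega^1_Y(\log E))_0\subset\Omega$. By Lemma~\ref{res} and negative definiteness, \emph{the forms in $M$ have no residues}. Both $M$ and $f_*\omega_Y(E)$ are independent of $f$.

\begin{fct}[{\cite[Obs.~3.1 and Claim~3.2]{BG}}]\label{bg}
The length of $\omega_X/f_*\omega_Y(E)$ is $p_g-g-b$. If $\sT_X$ is free and $(X,0)$ is singular, then $M\ne\Omega$.
\end{fct}

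\begin{lem}[Existence of radial poles]\label{max}
Let $S\subset\Omega$ be a subset not contained in $M$, and put $w_j=-\min_{\alpha\in S}\nu_j(\alpha)$. Then there is a curve $E_i$ with $w_i>0$ along which every $\alpha\in S$ with $\nu_i(\alpha)=-w_i$ is radial.
\end{lem}

\begin{proof}
Choose $H=\sum h_jE_j$ with $h_j>0$ and $H\cdot E_j<0$ for all $j$. Choose $i$ such that $c=w_i/h_i$ is maximal. Then $c>0$. With $W=\sum w_jE_j$, the divisor $cH-W$ is effective and does not contain $E_i$. So $W\cdot E_i\le cH\cdot E_i<0$. Each $\alpha\in S$ is a section of $\Omega_Y^1(\log E)(W)$. Its residue along $E_i$ is a section of $\sO_{E_i}(W)$ and hence zero.
\end{proof}

\begin{cor}\label{svs}
Let $h\in R$ and $\alpha\in\Omega$. Then $h\alpha\in M$ if and only if $h\,\dd\alpha\in f_*\omega_Y(E)$.
\end{cor}

\begin{proof}
One direction follows from $\nu_i(\dd\alpha)\ge\nu_i(\alpha)$. If $h\alpha\notin M$, then $h\alpha$ is radial of negative order along some $E_i$. So is $\alpha$, and \eqref{rad} gives $\nu_i(h\,\dd\alpha)=\nu_i(h\alpha)<0$.
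\end{proof}

\section{Proof of Theorem~\ref{main}}

Assume that $(X,0)$ is singular, that $\sT_X$ is free and that $p_g-g-b\le6$. Then $\Omega$ is free and $\omega_X$ has a generator $\sigma$. Put
\[
a_i=-\nu_i(\sigma),\qquad I=\{h\in R\mid \nu_i(h)\ge a_i\text{ for all }i\},\qquad N=\Omega/M.
\]
By Fact~\ref{bg}, $\dim R/I\le6$ and $N\ne0$. We write $\equiv$ for congruence modulo $I$. For $\alpha\in\Omega$, define $\partial\alpha\in R$ by $\dd\alpha=(\partial\alpha)\sigma$. Corollary~\ref{svs} says that
\begin{equation}\label{key}
h\alpha\in M\iff h\,\partial\alpha\in I.
\end{equation}
In particular, $\partial$ induces a $\C$-linear injection $N\to R/I$.

Choose $Y$ such that $\m\sO_Y=\sO_Y(-Z)$ is invertible, and write $Z=\sum\mu_iE_i$. Call $E_i$ an \emph{upper}, \emph{middle} or \emph{lower} curve according as $a_i-2\mu_i$ is positive, zero or negative. Blowing up a point of $E_i\cap E_j$ creates a curve whose number is the sum of those of $E_i$ and $E_j$. By the Euclidean algorithm, we may thus assume that no upper curve meets a lower curve.

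Fix a general $x\in\m$. Its divisor on $Y$ is $Z+C$, where $C\neq\emptyset$ is smooth and meets $E$ transversally at smooth points.

\subsection*{The structure of $N$}

Lemma~\ref{max}, applied to $S=\Omega$, gives a curve $E_0$ and a number $w_0>0$. Put $k=a_0-w_0$ and $\fb=\{h\in R\mid\nu_0(h)>k\}$. By \eqref{rad},
\begin{equation}\label{e0}
\nu_0(\partial\alpha)\ge k\text{ for all }\alpha\in\Omega,\text{ with equality if and only if }\nu_0(\alpha)=-w_0.
\end{equation}
So $k\ge0$ and $\fb\subset\m$. The leading terms of two radial forms have wedge product zero. Applied to a basis of $\Omega$, this gives $a_0<2w_0$, that is, $a_0>2k$. In particular $I\subset\fb$. Since forms in $M$ have no residues, it also gives $\nu_0(\theta\wedge\alpha)>-w_0$ for $\theta\in M$ and $\alpha\in\Omega$. This means that
\begin{equation}\label{mb}
M\subset\fb\Omega.
\end{equation}

\begin{clm}\label{basis}
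We have $k=\mu_0$ and $\m=\C x\oplus\fb$, and $\partial\colon N\to\m/I$ is bijective. There is a basis $\alpha_1,\alpha_2$ of $\Omega$ with
\[ \alpha_1\wedge\alpha_2=\sigma,\qquad\partial\alpha_1\equiv x,\qquad y:=\partial\alpha_2\in\fb. \]
The forms $\alpha_1,\alpha_2,x\alpha_1,x\alpha_2,y\alpha_1$ give a basis of $N$, and $y\alpha_1$ spans $\fb N$.
\end{clm}

\begin{proof}
Suppose that some $\partial\alpha$ is a unit. By \eqref{key}, $h\mapsto h\alpha$ embeds $R/I$ into $N$. Comparing dimensions shows that $N$ is cyclic, contrary to \eqref{mb}. Hence $\partial\Omega\subset\m$, so $k>0$ and $\dim N\le5$.

Choose $\alpha_1$ with $\nu_0(\alpha_1)=-w_0$. Then $\xi=\partial\alpha_1$ lies in $\m\setminus\fb$. Since $2\dim R/\fb\le\dim N\le5$, we get $\m=\C\xi\oplus\fb$ and $k=\mu_0$. As $\alpha_1\notin\m\Omega$, we can complete it to a basis with $\alpha_1\wedge\alpha_2=\sigma$. Subtracting a constant multiple of $\alpha_1$ from $\alpha_2$, we achieve $y\in\fb$.

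Now $\xi\alpha_2\notin M$ by \eqref{mb}. Using \eqref{key} twice, we find $\xi y\notin I$ and $y\alpha_1\notin M$. Thus $\fb N\ne0$, while $\dim N/\fb N=4$. So $\dim N=5$ and $\partial$ maps $N$ onto $\m/I$. By \eqref{e0}, we could therefore have started with a form $\alpha_1$ such that $\partial\alpha_1\equiv x$.
\end{proof}

In particular, $E_0$ is an upper curve.

\begin{clm}\label{prod}
We have $y\alpha_2\in M$ and $y^2\in I$. Moreover $x\m\subset\C x^2+\C xy+I$, and $\m N$ is the kernel of multiplication by $x$ on $N$.
\end{clm}

\begin{proof}
There is $c\in\C$ with $y(\alpha_2-c\alpha_1)\in M$. By \eqref{key}, $y(y-cx)\in I$, and then $(y-cx)\alpha_2\in M$. Now \eqref{mb} forces $c=0$. This proves the first assertion.

For $h\in\fb$, there is $c\in\C$ with $(h-cy)\alpha_1\in M$, so $xh\equiv cxy$. Hence the kernel of $x$ on $\m/I$ has dimension at least $3$. By \eqref{key}, $\partial$ identifies it with the kernel of $x$ on $N$. By \eqref{mb}, the latter is contained in the three-dimensional space $\m N$.
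\end{proof}

Since $y^2\in I$, we see that
\begin{equation}\label{up}
\nu_i(y)>\mu_i\quad\text{for every upper curve }E_i.
\end{equation}

Put $\theta_1=x\alpha_2$ and $\theta_2=y\alpha_1$, and define $h_1,h_2\in R$ by $\dd x\wedge\alpha_j=h_j\sigma$. Then
\begin{equation}\label{ids}
\dlog x\wedge\theta_1=h_2\sigma,\qquad \dd\theta_1=(h_2+xy)\sigma,\qquad \dlog x\wedge\theta_2=\frac yx\,h_1\sigma.
\end{equation}
The three-dimensional space $Q=\partial(\m N)$ is the kernel of $x$ on $\m/I$. It contains $x^2$ and $xy$, because $x^2\alpha_j\in M$. So it also contains $h_j=\partial(x\alpha_j)-x\,\partial\alpha_j$.

Let $Q_0\subset Q$ be the subspace where $\nu_0>2k$. This is well defined since $a_0>2k$. By \eqref{e0}, it contains $\partial\theta_1$, $\partial\theta_2$, $xy$ and $h_2$. It contains neither $x^2$ nor, by \eqref{rad}, $h_1$. Therefore
\[
Q_0=\C\,\partial\theta_1\oplus\C\,\partial\theta_2,\qquad h_1-\lambda x^2\in Q_0\quad\text{for some }\lambda\in\C\setminus\{0\}.
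\]

\begin{clm}\label{h2}
The classes of $xy$ and $h_2$ form a basis of $Q_0$.
\end{clm}

\begin{proof}
We know that $xy\notin I$. Suppose that $h_2\equiv cxy$, and put $\theta=\lambda\theta_1-c\theta_2\notin M$. By Lemma~\ref{max}, $\theta$ is radial of negative order along some $E_i$. By \eqref{rad}, both $\dd\theta$ and $\dlog x\wedge\theta$ have this same order. In view of \eqref{ids}, this excludes $c=0$.

Since $\partial\theta_1\equiv(1+c)xy$, the elements $xy$ and $z=\partial\theta$ now form a basis of $Q_0$. Write $h_1\equiv\lambda x^2+c'xy+c''z$. Using \eqref{ids}, $y^2\in I$ and $\nu_i(y/x)\ge0$, we obtain
\[
\dlog x\wedge\theta=-cc''\,\frac yx\,\dd\theta+\text{a form logarithmic along }E_i.
\]
Comparing orders gives $\nu_i(y)=\mu_i$. Then $\theta_1=(x/y)\,y\alpha_2$ is logarithmic along $E_i$. So $\theta_2$ is radial of negative order, and $\alpha_1$ is radial of order $<-\mu_i$. By \eqref{rad}, $\nu_i(\dd\alpha_1)<-\mu_i$. But $\dd\alpha_1\in\m\sigma$, and $a_i\le2\mu_i$ by \eqref{up}. This is a contradiction.
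\end{proof}

Replacing $\alpha_1$ by $\alpha_1+c\alpha_2$ replaces $h_1$ by $h_1+ch_2$. It preserves $\alpha_1\wedge\alpha_2$ and the class of $\theta_2$ in $N$. We will not use the relation $\partial\alpha_1\equiv x$ again, so Claim~\ref{h2} permits the following.

\begin{awlog}\label{norm}
We have $h_1\equiv\lambda x^2+\lambda'xy$ for some $\lambda'\in\C$.
\end{awlog}

\begin{clm}\label{t2}
The classes of $xy$ and $\partial\theta_2$ form a basis of $Q_0$.
\end{clm}

\begin{proof}
Suppose that $\partial\theta_2\equiv cxy$, and put $\theta=\theta_2-(c-\lambda)\theta_1\notin M$. By \eqref{ids} and Assumption~\ref{norm}, $\dd\theta-\dlog x\wedge\theta$ is logarithmic along all of $E$. However, $\theta$ is radial of some order $-w<0$ along some $E_i$. There the leading term of this $2$-form is $-(w+\mu_i)\dlog t\wedge\theta$, a contradiction.
\end{proof}

\subsection*{Residues on the dual graph}

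\begin{clm}
The curve $C$ meets no upper curve.
\end{clm}

\begin{proof}
Let $E_i$ be an upper curve and $h\in\m$. By Claim~\ref{prod}, $xh\equiv cx^2+c'xy$. Dividing by $x^2$ and using \eqref{up}, we see that $h/x$ is constant on $E_i$. Since $\m$ generates $\sO_{E_i}(-Z)$, so does $x$. Hence $C\cap E_i=\emptyset$.
\end{proof}

Form the union of all middle and lower curves, and let $G$ consist of those of its connected components that meet $C$.

\begin{clm}\label{poles}
We have $\nu_i(\alpha_j)\ge-\mu_i$ for $j=1,2$ and all $E_i\subset G$.
\end{clm}

\begin{proof}
Let $\alpha\in\Omega$ be such that $\dd x\wedge\alpha$ is logarithmic along $G$. We show that $\nu_i(\alpha)\ge-\mu_i$ on $G$. Put $w_j=-\nu_j(\alpha)$ and $W=\sum w_jE_j$, and suppose that $w_i>\mu_i$ for some $E_i\subset G$. Choose the coordinates in \eqref{lead} such that $x=t^{\mu_i}$. Both $\dlog x\wedge\alpha$ and $\dd\alpha\in\m\sigma$ have order $\ge-\mu_i$. Hence $B=0$, and $A$ is a nonzero constant.

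Let $\rho\in H^0(\sO_{E_i}(W))$ be the residue of $\alpha$, and let $s\in H^0(\sO_{E_i}(-Z))$ be the section given by $x$. The divisor $D=\mu_iW-w_iZ$ does not contain $E_i$. As a rational function on $E_i$, the section $\rho^{\mu_i}s^{w_i}$ of $\sO_{E_i}(D)$ is the constant $A^{\mu_i}$. So its zero divisor is $D|_{E_i}$, which must be effective and contain $C\cap E_i$. It follows that $C\cap E_i=\emptyset$, and that $w_j>\mu_j$ for every $E_j$ meeting $E_i$. By induction, a whole connected component of $G$ misses $C$, which is absurd.

By Assumption~\ref{norm}, this applies to $\alpha=\alpha_1$. Consequently $\theta_2$ is logarithmic along $G$. By Claim~\ref{t2}, so is $h_2\sigma$. The argument therefore applies to $\alpha_2$ as well.
\end{proof}

Thus $\theta_1$ and $\theta_2$ are logarithmic along $G$. On a middle curve of $G$, both $\alpha_j$ have order exactly $-\mu_i$, since $\alpha_1\wedge\alpha_2=\sigma$.

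\begin{clm}\label{mid}
We have $\nu_i(y)>\mu_i$ for every middle curve $E_i\subset G$.
\end{clm}

\begin{proof}
Let $r_i$ be the residue of $\theta_2$ along $E_i\subset G$. It vanishes if $\nu_i(y)>\mu_i$. Consider a middle curve with $\nu_i(y)=\mu_i$. Since $y\alpha_2\in M$ has no residue, $\alpha_2$ is radial along it. From $\theta_2\wedge\alpha_2=y\sigma=\dd\alpha_2$ and \eqref{rad}, we get $r_i=-\mu_i$. So $r_i$ is a constant $\le0$ on all middle curves of $G$, and it suffices to show that no $r_i$ is negative.

All neighbours of a lower curve of $G$ lie in $G$. By Lemma~\ref{res} and Fact~\ref{neg}, on such a curve $r_i$ is again a constant $\le0$. It is negative as soon as some neighbour has negative residue.

The integral of $\theta_2$ over the boundary of the Milnor fibre $\{x=\varepsilon\}$ is zero by Stokes' theorem. Letting $\varepsilon\to0$ gives $\sum r_i\,(C\cdot E_i)=0$. Hence a curve $E_i\subset G$ with $r_i<0$ misses $C$. The function $y/x$ is then holomorphic near $E_i$, and it is a nonzero constant on $E_i$. So every neighbour $E_j$ has $\nu_j(y)=\mu_j$. By \eqref{up} it lies in $G$, and by the above $r_j<0$. As $E$ is connected, we would get $G=E$. This is impossible because $E_0$ is an upper curve.
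\end{proof}

\begin{clm}\label{bdry}
Along a middle curve $E_i\subset G$, we have $\theta_1=\rho_i\dlog x$ up to terms of positive order, for a constant $\rho_i\ne0$. In particular $C\cap E_i=\emptyset$. If $E_i$ meets an upper curve, then $\rho_i=-1/\lambda$.
\end{clm}

\begin{proof}
We calculate modulo terms of positive order along $E_i$. By Claims~\ref{poles} and~\ref{mid}, the forms $xy\sigma$ and $\dd\theta_2$ are such terms. So \eqref{ids} and Claim~\ref{t2} give
\[ \dd\theta_1=\dlog x\wedge\theta_1=h\sigma\quad\text{for some }h\in I. \]
Write $\theta_1=\rho_i\dlog x+\beta$, with a rational function $\rho_i$ and a rational $1$-form $\beta$ on $E_i$. The first equality says that $\beta=-\dd\rho_i$. The second says that $\mu_i\beta$ is the Poincar\'e residue of $h\sigma$, which has at most simple poles. Hence $\rho_i$ is constant and $\beta=0$. Also $\rho_i\ne0$, since $\nu_i(\theta_1)=0$. As $\theta_1$ has no pole along $C$, the curve $C$ cannot meet $E_i$.

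Next, $x^2\sigma=x\alpha_1\wedge\theta_1=-\rho_ih_1\sigma$. By Assumption~\ref{norm}, the Poincar\'e residue of $(1+\lambda\rho_i)x^2\sigma$ has at most simple poles. Where $E_i$ meets an upper curve $E_j$, the Poincar\'e residue of $x^2\sigma$ has a pole of order $1+a_j-2\mu_j\ge2$. So $1+\lambda\rho_i=0$ in that case.
\end{proof}

Call a curve of $G$ a \emph{boundary curve} if it meets an upper curve, and an \emph{inner curve} otherwise. Boundary curves are middle curves. By Claim~\ref{bdry}, they miss $C$, and the form
\[ \eta=\lambda\theta_1+\dlog x \]
has positive order along them. Let $c_j$ be the residue of $\eta$ along $E_j\subset G$. Lemma~\ref{res}, applied to $\theta_1$, shows that all $c_j$ are constant and that
\[
\Big(\sum c_jE_j\Big)\cdot E_i=Z\cdot E_i=-C\cdot E_i\quad\text{for every inner curve }E_i.
\]
Let $K$ be a connected component of the union of the inner curves which meets $C$. By Fact~\ref{neg}, $c_i>0$ for all $E_i\subset K$. Since $K\ne E$, some $E_i\subset K$ meets a boundary curve $E_j$. Near an intersection point, $\eta$ is a section of $\Omega^1_Y(\log E)$ that vanishes along $E_j$. Its residue along $E_i$ therefore vanishes at that point, so $c_i=0$. This contradiction proves the theorem. \qed

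\section{Proof of Theorem~\ref{example}}

The notation of Section~3 is no longer in force. We write down two vector fields on line bundles over two rational curves. We then join these curves at an $A_3$ point and remove the obstructions to extending the vector fields.

\subsection*{Two vector fields}

For $n\in\{1,3\}$, let $\Gamma_n$ be a projective line with coordinate $u$. Put $N=6n-1$ and
\begin{align*}
n=1:&\qquad P=u, & T&=u^2+\tau,\qquad\tau=\tfrac{365194}{7371},\\
n=3:&\qquad P=u^3-u, & T&=u^4+\tfrac{155}3u^2-\tfrac{934}9.
\end{align*}
The four zeros of $P$ on $\Gamma_1\sqcup\Gamma_3$ are the \emph{marked points}. For $n=3$ we have $T(1)=-460/9$ and $T'(1)=322/3$. Hence $T$ vanishes at no marked point, and
\begin{gather}
10\,T'P'+7\,TP''=0\quad\text{at each marked point},\label{n1}\\
\sum_{p\text{ marked}}\frac{P'(p)}{N\,T(p)}=\frac1{5\tau}+\frac1{17}\Big(\frac9{934}-\frac9{115}\Big)=0.\label{n2}
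\end{gather}

Let $t$ be the fibre coordinate on the total space of $\sO_{\Gamma_n}(1-2n)$, so that $1/u$ and $tu^{2n-1}$ are coordinates over $u=\infty$. With $\zeta=P\partial_u+4P't\partial_t$, define
\[
v_1=t\,(NP^2t\partial_t-T\zeta),\qquad v_2=-tP\zeta,\qquad\sigma=\frac{\dd t\wedge\dd u}{Nt^3P^4}.
\]
The $v_i$ are sections of $\sT(-\log\Gamma_n)(-\Gamma_n)$. Over $\infty$, this uses $N-4n-(2n-1)=0$. Away from the fibres over the marked points, the divisor of $\sigma$ is $-3\Gamma_n$. Since $\sigma(v_1,v_2)=-1$, the $v_i$ form a frame of $\sT(-\log\Gamma_n)(-\Gamma_n)$ there.

The divergences of $v_1,v_2$ with respect to $\sigma$ are $x_i=F_it$, where
\[ F_1=7TP'-PT'-NP^2,\qquad F_2=6PP'. \]
Explicitly, $F_1=7\tau$ for $n=1$, and $F_1=\frac{14}9(651u^4-1578u^2+467)$ for $n=3$. Because $\sigma(v_1,v_2)$ is constant,
\begin{equation}\label{br}
[v_1,v_2]=x_2v_1-x_1v_2.
\end{equation}
Differentiating, one finds $v_i(x_k)=h_{ik}t^2$ with
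\begin{equation}\label{h}
\begin{aligned}
h_{11}&=-\tfrac47F_1^2+P^2K, & h_{12}&=-\tfrac57F_1F_2-\tfrac67P^2S,\\
h_{21}&=-\tfrac23F_1F_2-P^2F_1',\quad & h_{22}&=-\tfrac56F_2^2-6P^3P'',
\end{aligned}
\end{equation}
where
\[
K=\frac{(3NP-4T')F_1-7TF_1'}{7P},\qquad S=5P'T'+7TP''-2NPP'.
\]
By \eqref{n1}, $K$ is a polynomial. The $h_{ik}$ have degree at most $4n-2$.

\begin{clm}\label{indep}
The seven functions $x_1^2$, $x_1x_2$, $x_2^2$, $v_i(x_k)$, each considered over $\Gamma_1\sqcup\Gamma_3$, are linearly independent.
\end{clm}

\begin{proof}
Each of them is even or odd in $u$. The odd ones span the same space as $F_1F_2$, $P^2F_1'$ and $P^2S$. For $n=3$, the first of these is not divisible by $P^2$, and
\[ F_1'=\tfrac{28}3(434u^3-526u),\qquad S=\tfrac{28}3(411u^3-526u) \]
are not proportional.

For the even ones, suppose that $c_1F_1^2+c_2F_2^2+c_3P^2K+c_4P^3P''=0$ on both lines. Setting $u=0$ gives $c_1=0$. Dividing by $P^2$ and setting $u=0$ gives $36c_2+c_3K(0)=0$ on both lines. But $K(0)=7\tau<350$ for $n=1$, while $K(0)=934\cdot16121/27$ for $n=3$. So all $c_i$ vanish.
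\end{proof}

\subsection*{The singular curve}

Let $\widetilde\sO$ be the product of the analytic local rings of the four marked points. At each of them, $w=F_2/F_1$ is a coordinate and
\[ \varphi=\frac{F_1^2\,\dd u}{NP^4}=(r_pw^{-4}+\cdots)\,\dd w,\qquad r_p\ne0. \]
In the coordinates $(w,x_1)$ we have $\sigma=x_1^{-3}\dd x_1\wedge\varphi$ and $v_i=x_1(R_ix_1\partial_{x_1}+D_i)$. Here $R_i=h_{i1}/F_1^2$, $D_1=-(PT/F_1)\partial_u$ and $D_2=-(P^2/F_1)\partial_u$. In particular,
\begin{equation}\label{exp}
R_1=-\tfrac47+O(w^2),\qquad R_2=-\tfrac23w+O(w^2),\qquad D_1w=-\tfrac17w+O(w^2).
\end{equation}
For $h\in\widetilde\sO$, put $\la h\ra=\sum_p\Res_p(h\varphi)$, the sum being over the marked points.

\begin{clm}\label{sums}
We have $\la h\ra=0$ for $h=1,\,w,\,w^2,\,w^3,\,R_1,\,R_2,\,wR_1,\,wR_2$.
\end{clm}

\begin{proof}
For $1,w,w^2,R_1,R_2$, the form $h\varphi$ has no other poles and the residue theorem applies. The form $wR_2\varphi$ changes sign under $u\mapsto-u$, so $\la wR_2\ra=0$. Next, $\la w^3\ra=\sum r_p$ is $216/7$ times the sum in \eqref{n2}.

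Finally, put $V=TF_1'/F_1$. Since $h_{11}=(NP^2-4TP')F_1-PTF_1'$,
\[
wR_1\varphi=\frac6N\Big(\frac{P'(NP^2-4TP')}{P^3}-\frac{P'V}{P^2}\Big)\dd u.
\]
The residue sum of the first term can be read off at infinity. We find that $\Gamma_n$ contributes
\[ \frac6N\Big(n(2n-1)-\sum_{P(p)=0}\frac{V'(p)}{P'(p)}\Big). \]
For $n=1$ this is $6/5$. For $n=3$ we have $V'(0)=2104/3$ and $V'(\pm1)=10796/15$, so the contribution is $\frac6{17}(15-\frac{92}5)=-6/5$.
\end{proof}

Define
\[
\sO=\{h\in\C+\C w+w^2\widetilde\sO\ \mid\ \la h\ra=\la wh\ra=0\},
\]
where $\C+\C w$ is embedded diagonally. This space contains $w^4\widetilde\sO$. By Claim~\ref{sums} and \eqref{exp}, it contains $\C[w]$, $R_1$ and $R_2$. It is a local ring, since $\sO\cap w^2\widetilde\sO$ is stable under multiplication by $w$ and has square contained in $w^4\widetilde\sO$.

\begin{clm}\label{graded}
There is a coordinate $s=w+O(w^2)$ at each marked point such that $D_1=\frac14R_1\,s\partial_s$ and
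\[
\sO=\C\oplus\C s\oplus Ws^2\oplus Ws^3\oplus s^4\widetilde\sO,\qquad W=\Big\{c\in\C^4\ \Big|\ \sum r_pc_p=0\Big\}.
\]
\end{clm}

\begin{proof}
The fact that $v_1$ has divergence $x_1$ reads $\dd(\varphi(D_1))=(1+R_1)\varphi$. Hence $\la D_1h\ra=-\la(1+R_1)h\ra=0$ for $h\in\sO$. Taking $h=w$ and $h=w^2$ shows that $D_1w\in\sO$. Then also $\la wD_1h\ra=\la D_1(wh)\ra-\la hD_1w\ra=0$ for $h\in\sO$. So $D_1$ preserves $\sO$.

The vector field $4D_1/R_1=(w+O(w^2))\partial_w$ can be linearized to $s\partial_s$. It preserves $\sO$, so $\sO/s^4\widetilde\sO$ is spanned by elements homogeneous in $s$. These are the leading terms of the elements of $\sO$, which one reads off from the definition.
\end{proof}

The space $W$ contains $\mathbf 1=(1,1,1,1)$. Choose a basis $\mathbf 1,c_1,c_2$, and put $z_j=c_js^2$. The four points $(1:c_{1,p}:c_{2,p})\in\mathbb P^2$ are in general position, because all $r_p$ are nonzero. So they impose independent conditions on conics, and $s,z_1,z_2$ generate $\sO$.

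Let $q_1,q_2$ span the pencil of conics through these points, with $q_1$ smooth and transverse to the line at infinity. Put
\[
\Sigma=\{q_1(s^2,z_1,z_2)=0\}\subset\C^3,\qquad x=q_2(s^2,z_1,z_2)|_\Sigma.
\]
Completing squares shows that $\Sigma$ has an $A_3$ singularity at the origin. The complete intersection $\{x=0\}\subset\Sigma$ is generically reduced, hence reduced, and its local ring is $\sO$. Thus $\sO$ is Gorenstein. Its dualizing module contains $\varphi$ and consists of forms with poles of order at most $4$. So it is generated by $\varphi$.

Let $\Gamma$ be the curve obtained from $\Gamma_1\sqcup\Gamma_3$ by identifying the marked points to a single point $o$ with local ring $\sO$. Let $L$ be the line bundle that pulls back to $\sO_{\Gamma_n}(2n-1)$ and is generated by $x_1$ at $o$. Then $x_1^2\mapsto\varphi$ gives an isomorphism $L^2\cong\omega_\Gamma$. Since $\deg L=6$, the arithmetic genus of $\Gamma$ is $7$.

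Any section of $L$ agrees with a linear combination of $x_1$ and $x_2=wx_1$ modulo $w^2\widetilde\sO x_1$. On $\Gamma_n$, the difference is a polynomial of degree $\le2n-1$ divisible by $P^2$, hence zero. By Serre duality, we conclude that
\begin{equation}\label{coh}
H^0(L)=\C x_1\oplus\C x_2,\qquad
h^1(L^j)=7,\ 2,\ 1,\ 0\quad\text{for }j=0,\ 1,\ 2,\ \ge3.
\end{equation}

\subsection*{The surface}

Cover $\Gamma$ by the union $U_0$ of four small discs $|s|<2\varepsilon$ and the complement $U_1$ of the discs $|s|\le\varepsilon$. Both are Stein, and $U_{01}=U_0\cap U_1$ consists of four annuli. Glue a neighbourhood of $U_0$ in $\Sigma$ to a neighbourhood of $U_1$ in the total space of $L^{-1}$, by identifying the coordinates $(s,x)$ and $(s,x_1)$ near $U_{01}$. After shrinking, we get a normal surface $Y$ containing $\Gamma$ as a Cartier divisor. Its ideal $\sJ$ satisfies $\sJ/\sJ^2=L$.

On $\Sigma$, let $e$ be the Euler field for the weights $(1,2,2)$, so that $e(x)=4x$. Let $H$ be the vector field with $\iota_H\sigma_0=\dd x$, where $\sigma_0$ generates $\omega_\Sigma$. Then $\sigma_0(H,e)=4x$, so $e,H$ is a frame of $\sT_\Sigma(-\log\Gamma)$ away from $o$. Let $\sF$ be the vector bundle on $Y$ that equals $\sT_Y(-\log\Gamma)(-\Gamma)$ away from $o$ and has the basis $xe,xH$ near $o$.

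Write $D_2=\frac14R_2\,s\partial_s+B\,H|_\Gamma$, with $B$ meromorphic. Then
\[ -1=\sigma(v_1,v_2)=R_1\varphi(D_2)-R_2\varphi(D_1)=R_1B\,\varphi(H). \]
By adjunction, $\varphi(H)$ is a unit of $\sO$. So $B$ is one too. For small $\varepsilon$ we can extend $R_1,R_2,B$ to functions near $U_0\subset\Sigma$. Then
\[ v_1'=\tfrac14R_1\,xe,\qquad v_2'=\tfrac14R_2\,xe+B\,xH \]
is a frame of $\sF$ near $U_0$. On the overlap $e=s\partial_s+4x\partial_x$. Hence $v_i'=\sum_k\gamma_{ik}v_k$ for a matrix $\gamma\equiv1\pmod\sJ$.

\begin{clm}\label{obs}
The gluing map can be changed, without changing $\Gamma$ or $L$, so that the frame $v_1,v_2$ of $\sF|_\Gamma$ lifts to $\sF/\sJ^3\sF$.
\end{clm}

\begin{proof}
Let $j\in\{1,2\}$ and suppose that $\gamma\equiv1\pmod{\sJ^j}$. Then $\gamma-1$ defines a class $\gamma_j\in H^1(L^j)\otimes\mathfrak{gl}_2$. If it vanishes, we get $\gamma\equiv1\pmod{\sJ^{j+1}}$ after multiplying the two local frames by matrices congruent to $1$ modulo $\sJ^j$.

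For sections $f_1,f_2$ of $L^{j-1}$ over $U_{01}$, consider $\xi=f_1v_1+f_2v_2$. Its time-one flow is defined near $U_{01}$ and is the identity on $\Gamma$ and on $L$. Composing the gluing map with this flow changes $\gamma_j$, up to sign, by the matrix $c(\xi)$ defined by $[\xi,v_i]=\sum_kc_{ik}v_k$. We determine the space of all classes $c(\xi)$ by duality.

For a section $q$ of $L^2$ over $U_{01}$, let $\oint q$ be the integral of $(q/x_1^2)\varphi$ over the four core circles. This induces the Serre pairing. Up to a constant, it is the integral of $q\sigma$ over four tori around these circles. For a section $f$ of $L$ over $U_{01}$, the form $(v_i(f)+x_if)\sigma=\dd(f\iota_{v_i}\sigma)$ is exact. So $\oint(v_i(f)+x_if)=0$.

Let $m=(m_{ik})$ be a matrix with entries in $H^0(L^{2-j})$. Using \eqref{br} and the last identity, we find
\[
\oint\sum_{i,k}m_{ik}\,c_{ik}(fv_l)=\oint f\cdot\Big(\sum_i\big(v_i(m_{il})+2x_im_{il}\big)-x_l\tr m\Big).
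\]
So $m$ annihilates all $c(\xi)$ if and only if
\begin{equation}\label{adj}
\sum_i\big(v_i(m_{il})+2x_im_{il}\big)=x_l\tr m\qquad(l=1,2).
\end{equation}

For $j=1$, the $m_{il}$ are linear in $x_1,x_2$, and Claim~\ref{indep} shows that $m=0$. Thus every class has the form $c(\xi)$, and we can remove $\gamma_1$.

For $j=2$, the matrix $m$ is constant, and \eqref{adj} says that it is scalar. So we can remove $\gamma_2$ provided that $\oint\tr\gamma_2=0$. Let $\sigma^0$ and $\sigma^1$ be the $2$-forms taking the value $-1$ on the current frames near $U_0$ and $U_1$. Each is holomorphic, hence closed, on the complement of $\Gamma$ in its chart. The sum of the four tori is a boundary in either complement. Near $U_0$, it bounds the exterior of the link of $\Gamma$ in the link of $\Sigma$. Near $U_1$, it bounds a circle bundle. Hence the integral of $\sigma^1-\sigma^0=(\det\gamma-1)\sigma^0$ over the tori is zero. This integral is a nonzero multiple of $\oint\tr\gamma_2$.
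\end{proof}

Since $L$ is ample, Grauert's criterion \cite{Gra} gives a contraction $\pi\colon(Y,\Gamma)\to(X,0)$ to a normal surface germ. We have $\sJ^j\sF/\sJ^{j+1}\sF\cong L^j\oplus L^j$. By \eqref{coh} and the theorem on formal functions, $R^1\pi_*(\sJ^3\sF)=0$ and $R^1\pi_*\sJ^3=0$. So the frame from Claim~\ref{obs} lifts to a frame of $\sF$ on a neighbourhood of $\Gamma$. It trivializes the tangent bundle of $X\setminus\{0\}$. As $\sT_X$ is reflexive, it is free.

It remains to compute the invariants. For $j=0,1,2$, every section of $L^j$ lifts to $\pi_*\sJ^j$. This is clear for $j=0$, and for $j=2$ it follows from $R^1\pi_*\sJ^3=0$. For $j=1$, the divergences of the lifted frame with respect to its own volume form are functions on $X$ that lift $x_1$ and $x_2$. Hence $R^1\pi_*\sO_Y$ has length $7+2+1=10$. The only singularity of $Y$ is rational, so $p_g=10$. In particular, $(X,0)$ is singular.

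Resolving the $A_3$ point inserts a chain of three $(-2)$-curves. The middle one corresponds to the weights $(1,2,2)$, and the four branches of $\Gamma$ meet it transversally at distinct points. The function $x$ has order $4$ along it. So the strict transform of $\Gamma_n$ has self-intersection $-(2n-1)-4n$, which is $-5$ or $-17$. The dual graph has five vertices and six edges, and all curves are rational. Thus $g=0$ and $b=2$. \qed

\section{Proof of Corollary~\ref{global}}

Suppose that the Lipman--Zariski conjecture holds for all normal surface singularities with $p_g-g-b\le C$. By \cite[Rem.~1.5]{BG}, the statement of Corollary~\ref{global} is then valid with the bound $h^0(X,\omega_X)\le C$. By Theorem~\ref{main}, we may take $C=6$. \qed

\end{document}
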